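\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Ve}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pair}[2]{\langle #1,#2 \rangle}

\title{The growth of the maximal degree of smooth Fano $d$-polytopes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest anticanonical degree of a smooth toric Fano $d$-fold of pseudo-index at least $\iota$. For large $d$ we determine its logarithm up to a factor $1+1/\iota$. When $\iota\to\infty$ and $\iota=o(d)$, the logarithm is asymptotic to $d^2\log\iota/(2\iota)$. With no condition on the pseudo-index, the largest degree lies between $3^{d^2/6}$ and $2^{d^2/2+O(d\log d)}$.
\end{abstract}

\section{Introduction}

Fix a lattice $N$ of rank $d\geq1$ with dual lattice $M$, and write $N_\R$ and $M_\R$ for the associated real vector spaces. A polytope $P\subset N_\R$ with the origin in its interior is a \emph{smooth Fano $d$-polytope} if the vertices of each facet form a basis of $N$. The cones over its faces define a smooth toric Fano variety $X_P$. The \emph{degree} of $P$ is
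$$
\deg P:=d!\,\vol(P^*)=(-K_{X_P})^d,
$$
where $P^*=\{m\in M_\R\mid \pair{m}{x}\leq1\ \forall x\in P\}$ and $M$ has covolume 1. The \emph{pseudo-index} of $P$ is the least lattice length of an edge of $P^*$, that is, the least anticanonical degree of an invariant curve on $X_P$.

Complete lists of smooth Fano $d$-polytopes exist only for small $d$ (see \cite{batyrev99}, \cite{kn09}, \cite{obro07}), so in general one asks how large their invariants can be. For the number of vertices the answer is known. It is at most $3d$ (\cite{casagrande06}), and the polytopes with $3d-1$ and $3d-2$ vertices have been classified (\cite{obro08}, \cite{ajp14}). The corresponding bound $2d$ on the Picard number holds for all Gorenstein toric Fano varieties (\cite{hn26}).

For the degree the question is open (\cite{kn09} remark 4.6). If Gorenstein singularities are allowed, the degree can be doubly exponential in $d$ (\cite{nill07}). In the smooth case Debarre proved an upper bound of the form $d^{O(\rho d)}$, where $\rho$ is the Picard number. He also showed, using iterated projective bundles, that the $d$-th root of the degree has no polynomial bound (\cite{debarre}). A direct count does better for large $\rho$: there are at most $\binom{3d}{d}$ facets, this number bounds the determinant of any $d$ vertices, and so $\log\deg P\leq(1.91+o(1))d^2$. Here and below logarithms are natural.

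We prove that no smooth Fano polytope has much larger degree, on the logarithmic scale, than the iterated projective bundles. Upper and lower bounds are governed by the same sequence of constants,
$$
\theta_s:=\max\{a^{1/(a+s-1)}\mid a\in\Z,\ a\geq2\},\qquad s=0,1,2,\ldots
$$

\begin{thm}\label{main}
For $1\leq\iota\leq d+1$, let $D(d,\iota)$ be the largest degree of a smooth Fano $d$-polytope of pseudo-index at least $\iota$. Then
\begin{equation}\label{bounds}
\theta_\iota^{\,d^2/2}\ \leq\ D(d,\iota)\ \leq\ d!\,(33\iota^2)^d\,\theta_{\iota-1}^{\,d(d-1)/2},
\end{equation}
and $\log\theta_{\iota-1}\leq(1+1/\iota)\log\theta_\iota$. If $\iota\to\infty$ and $\iota/d\to0$, then
\begin{equation}\label{asymptotic}
\log D(d,\iota)=(1+o(1))\,\frac{d^2\log\iota}{2\iota}.
\end{equation}
In particular, every smooth Fano $d$-polytope has degree at most $d!\,33^d\,2^{d(d-1)/2}$.
\end{thm}

For fixed $\iota$, the limit points of $d^{-2}\log D(d,\iota)$ lie between $\frac12\log\theta_\iota$ and $\frac12\log\theta_{\iota-1}$. The first values are as follows.
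\begin{center}
\begin{tabular}{|c|ccccc|}
\hline
$s$ & 0 & 1 & 2 & 3 & 4\\
\hline
$\theta_s$ & $2$ & $3^{1/3}$ & $4^{1/5}$ & $4^{1/6}$ & $5^{1/8}$\\
$\frac12\log\theta_s$ & 0.347 & 0.183 & 0.139 & 0.116 & 0.101\\
\hline
\end{tabular}
\end{center}
The theorem does not give the exact exponent for a fixed $\iota$. We expect the lower value to be correct, but we have not been able to prove this.

The main tool is the rounded height of a vector over a facet: we expand the vector in the vertices of the facet, round each coordinate up, and add. Given a vector $x$, we let $t$ increase and pass to a neighboring facet whenever a coordinate of $tx$ becomes a positive integer. Each passage lowers the rounded height by at least $\iota$. It also creates a negative coordinate, which lowers the rounded height further if the next passage is long in coming. Since the rounded height starts at $d$ or less, this limits how much farther $P$ can extend in one direction than in the opposite one. Sums of rounded weights are familiar as ages of quotient singularities and as indices of Hamiltonian circle actions. The argument below is elementary and uses no bound on the number of vertices.

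Section \ref{notation} recalls how coordinates change between neighboring facets. Rounded heights are introduced in section \ref{rounded}. In section \ref{opposite} they are used to compare opposite vectors, and theorem \ref{main} is proved in section \ref{proof}.

\section{Notation and basic results}\label{notation}

\emph{Until the end of section \ref{opposite}, $P$ is a smooth Fano $d$-polytope of pseudo-index at least $\iota$.}

\subsection{Neighboring facets}

Our notation follows \cite{obro08}. We write $\Ve(\cdot)$ for the vertex set of a polytope. For a facet $F$ of $P$, the basis of $M$ dual to $\Ve(F)$ is $\{u_F^v\mid v\in\Ve(F)\}$, and $u_F$ is the sum of its elements. The points $u_F$ are the vertices of $P^*$. We call the numbers $\pair{u_F^v}{x}$ the \emph{$F$-coordinates} of $x\in N_\R$. Their sum is the \emph{height} $\pair{u_F}{x}$.

For $v\in\Ve(F)$, let $N(F,v)$ be the other facet containing $\Ve(F)\setminus\{v\}$, and let $n(F,v)$ be its remaining vertex. Put
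$$
\delta(F,v):=1-\pair{u_{N(F,v)}}{v}.
$$
The following lemma is standard. Its last formula is lemma 2 of \cite{obro08}.

\begin{lem}\label{wall}
Let $F'=N(F,v)$, $v'=n(F,v)$ and $\delta=\delta(F,v)$. Then $\delta$ is an integer and $\delta\geq\iota$. There are integers $b_w$, $w\in\Ve(F)\setminus\{v\}$, such that for every $x\in N_\R$
\begin{align*}
\pair{u_{F'}^{v'}}{x}&=-\pair{u_F^v}{x},\\
\pair{u_{F'}^{w}}{x}&=\pair{u_F^w}{x}+b_w\pair{u_F^v}{x},\\
\pair{u_{F'}}{x}&=\pair{u_F}{x}-\delta\pair{u_F^v}{x}.
\end{align*}
\begin{proof}
Both $\Ve(F)$ and $\Ve(F')$ are bases of $N$, and $v$ and $v'$ lie on opposite sides of the span of $F\cap F'$. Hence $v+v'=\sum_wb_ww$ with $b_w\in\Z$. Applying $u_{F'}$ gives $\sum_wb_w=2-\delta$. The first two formulas follow by substituting for $v$ in the expansion of $x$, and the third by summing the coordinates.

The third formula says that $u_F-u_{F'}=\delta u_F^v$. So $\delta$ is the lattice length of an edge of $P^*$, and $\delta\geq\iota$.
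\end{proof}
\end{lem}

For $x\in N_\R$ we define
$$
|x|:=\max_F\pair{u_F}{x}=\min\{\lambda\geq0\mid x\in\lambda P\}.
$$
This function is subadditive, positively homogeneous and positive away from the origin, but in general $|{-x}|\neq|x|$. It equals 1 on $\Ve(P)$. If the $F$-coordinates of $x$ are non-negative, then $|x|$ is their sum. For every facet $F$ and every $x$ we have $\pair{u_F}{x}\geq-|{-x}|$.

\subsection{The constants $\theta_s$}

\begin{lem}\label{constants}
For every integer $s\geq0$,
$$
2^{1/(s+1)}\leq\theta_s\leq2,\qquad \theta_s^{\,s}\leq s+1,\qquad
\log\theta_s\leq\Big(1+\frac1{s+1}\Big)\log\theta_{s+1}.
$$
Moreover $\log\theta_s=(1+o(1))(\log s)/s$ as $s\to\infty$.
\begin{proof}
The first two inequalities follow from the choice $a=2$ and from $a\leq2^{a-1}$. We have
\begin{equation}\label{bernoulli}
a^\lambda\leq1+(a-1)\lambda\qquad\textnormal{for }0\leq\lambda\leq1,
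\end{equation}
and $\lambda=s/(a+s-1)$ gives $\theta_s^{\,s}\leq s+1$. The fourth inequality holds because $(a+s)/(a+s-1)\leq1+1/(s+1)$ for $a\geq2$.

In the last statement the upper estimate comes from $\theta_s^{\,s}\leq s+1$, and the lower estimate from the choice $a=\lceil s/\log s\rceil$.
\end{proof}
\end{lem}

We abbreviate
$$
\theta:=\theta_{\iota-1}\qquad\textnormal{and}\qquad c:=12\iota^2.
$$
By lemma \ref{constants} we have $\theta^{\iota+1}\leq4\iota$ and $\theta-1\geq(\log2)/\iota$. Therefore
\begin{equation}\label{cbound}
\frac{2\theta^{\iota+1}}{\theta-1}\leq c.
\end{equation}

\section{Rounded heights}\label{rounded}

The \emph{rounded height} of $y\in N_\R$ over a facet $F$ is the integer
$$
I(F,y):=\sum_{v\in\Ve(F)}\big\lceil\pair{u_F^v}{y}\big\rceil\ \geq\ \pair{u_F}{y}.
$$
We say that $F$ is \emph{reduced at $y$} if no $F$-coordinate of $y$ is a positive integer.

There are two ways to lower the rounded height. The first is to change the facet.

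\begin{lem}\label{reduce}
Suppose that $F$ is not reduced at $y$. Then there are a facet $G$ and an integer $e\geq\iota$ such that
\begin{itemize}
\item $G$ is reduced at $y$,
\item some $G$-coordinate of $y$ is a negative integer,
\item $\pair{u_G}{y}=\pair{u_F}{y}-e$ and $I(G,y)=I(F,y)-e$.
\end{itemize}
\begin{proof}
Choose $v\in\Ve(F)$ such that $p=\pair{u_F^v}{y}$ is a positive integer, and pass to the facet $N(F,v)$. By lemma \ref{wall} the coordinate $p$ is replaced by $-p$, and every other coordinate changes by an integer. So the height and the rounded height drop by the same amount, namely the integer $p\,\delta(F,v)\geq\iota$.

Repeat this step as long as the facet is not reduced at $y$. The height decreases each time and $P$ has finitely many facets, so the process stops at some facet $G$. The last step has produced a negative integer coordinate.
\end{proof}
\end{lem}

The second way is to stretch the vector.

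\begin{lem}\label{stretch}
Suppose that some $G$-coordinate of $y$ is a negative integer. Let $r>1$, and suppose that $G$ is reduced at $sy$ for all $1\leq s<r$. Then
$$
I(G,ry)\leq I(G,y)-(\lfloor r\rfloor-1).
$$
\begin{proof}
Let $z$ be a $G$-coordinate of $y$. If $z>0$, the interval $[z,rz)$ contains no integer, so $\lceil rz\rceil=\lceil z\rceil$. If $z\leq0$, then $\lceil rz\rceil\leq\lceil z\rceil$. Finally, for a coordinate $z=-p$ with $p$ a positive integer,
$$
\lceil rz\rceil=-\lfloor rp\rfloor\leq-p\lfloor r\rfloor\leq\lceil z\rceil-(\lfloor r\rfloor-1).
$$
Summing over the coordinates proves the lemma.
\end{proof}
\end{lem}

\section{Opposite vectors}\label{opposite}

We now apply the two previous lemmas alternately. It will be important that the resulting estimate depends on the number of vertices needed to write $x$, and not on $d$.

\begin{lem}\label{asymmetry}
Let $x$ be a non-negative linear combination of at most $k$ vertices of one facet of $P$. Then
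$$
|x|+|{-x}|\leq c\,\theta^k\,|{-x}|.
$$
\begin{proof}
We may assume that $x\neq0$ and, after scaling, that $|{-x}|=1$. Let $F_0$ be the given facet and put $t_0=0$. We construct numbers and facets
$$
0<t_1<\ldots<t_L<t_{L+1}=1,\qquad F_1,\ldots,F_L,
$$
where $L\geq0$. Suppose that $F_{j-1}$ has been chosen and is reduced at $t_{j-1}x$.
\begin{itemize}
\item If $F_{j-1}$ is reduced at $tx$ for all $t_{j-1}\leq t<1$, put $t_j=1$ and $L=j-1$, and stop.
\item Otherwise let $t_j$ be the least $t>t_{j-1}$ such that $F_{j-1}$ is not reduced at $tx$. Applying lemma \ref{reduce} to $F_{j-1}$ and $t_jx$, we get a facet $F_j$ and an integer $e_j\geq\iota$.
\end{itemize}
The numbers $h_j:=1+\pair{u_{F_j}}{x}$ are non-negative and satisfy
\begin{equation}\label{drop}
h_0=|x|+1,\qquad h_{j-1}-h_j=e_j/t_j.
\end{equation}
In particular no facet occurs twice, so the construction stops.

For $1\leq j\leq L$ put $r_j=t_{j+1}/t_j$ and $a_j=\lfloor r_j\rfloor+1\geq2$. By lemmas \ref{reduce} and \ref{stretch},
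$$
I(F_j,t_{j+1}x)\leq I(F_{j-1},t_jx)-(e_j+a_j-2).
$$
The $F_0$-coordinates of $t_1x$ lie in $[0,1]$, and at most $k$ of them are non-zero. Hence $I(F_0,t_1x)\leq k$. At the other end, $I(F_L,x)\geq\pair{u_{F_L}}{x}=h_L-1$. It follows that
\begin{equation}\label{budget}
h_L+\sum_{j=1}^L(e_j+a_j-2)\leq k+1.
\end{equation}

Put $E_0=0$ and $E_j=e_1+\ldots+e_j$. Since $e_i\geq\iota$ and $a_i\geq2$, inequality (\ref{budget}) gives
$$
\sum_{i=j}^L(a_i+\iota-2)\leq\iota+\sum_{i=1}^L(a_i-2)+\sum_{i=j+1}^Le_i\leq k+1+\iota-E_j.
$$
By the definition of $\theta=\theta_{\iota-1}$ we have $r_i<a_i\leq\theta^{a_i+\iota-2}$. So
$$
\frac1{t_j}=r_jr_{j+1}\cdots r_L\leq\theta^{k+1+\iota-E_j}.
$$
Furthermore
$$
\sum_{j=1}^Le_j\theta^{-E_j}\leq\sum_{j=1}^L\ \sum_{n=E_{j-1}+1}^{E_j}\theta^{-n}\leq\frac1{\theta-1}.
$$
Combining these estimates with (\ref{drop}) and (\ref{budget}), we obtain
$$
|x|+1=h_L+\sum_{j=1}^L\frac{e_j}{t_j}\leq k+1+\frac{\theta^{k+1+\iota}}{\theta-1}\leq\frac{2\theta^{k+1+\iota}}{\theta-1},
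$$
where the last step uses $(k+1)(\theta-1)\leq\theta^{k+1}$. By (\ref{cbound}) this is at most $c\,\theta^k$.
\end{proof}
\end{lem}

For $v\in\Ve(P)$ and $m\in P^*$, let $\ell_v(m):=1-\pair{m}{v}\geq0$ be the lattice distance from $m$ to the facet of $P^*$ dual to $v$. The next lemma finds facets near $m$ with independent normals.

\begin{lem}\label{near}
Let $m\in P^*$, and let $W\subset N_\R$ be a linear subspace of dimension $k<d$. Then $P$ has a vertex $v\notin W$ with $\ell_v(m)\leq c\,\theta^k$.
\begin{proof}
Choose a vertex $v_0\notin W$, and a facet $F$ whose cone contains $-v_0$. Then $v_0\notin F$, and there is a relation
$$
\sum_{v\in\Ve(F)\cup\{v_0\}}\beta_vv=0,\qquad\beta_{v_0}=1,\quad\beta_v\geq0.
$$
Put
$$
x=\sum_{v\in W}\beta_vv\qquad\textnormal{and}\qquad s=\sum_{v\notin W}\beta_v\geq1.
$$
We have $|x|=\sum_{v\in W}\beta_v$, and $|{-x}|\leq s$ by subadditivity. At most $k$ vertices of $F$ lie in $W$, so lemma \ref{asymmetry} gives $|x|\leq(c\,\theta^k-1)s$. Pairing the relation with $m$, we get
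$$
\sum_{v\notin W}\beta_v\ell_v(m)\leq\sum_v\beta_v\ell_v(m)=\sum_v\beta_v=|x|+s\leq c\,\theta^ks.
$$
Thus a weighted average of the numbers $\ell_v(m)$, $v\notin W$, is at most $c\,\theta^k$.
\end{proof}
\end{lem}

\section{Proof of main result}\label{proof}

The comparison of $\theta_{\iota-1}$ with $\theta_\iota$ is part of lemma \ref{constants}. We prove the remaining assertions of theorem \ref{main} in turn.

\begin{description}
\item[The upper bound.] Let $P$ have pseudo-index at least $\iota$, and let $g$ be the centroid of $P^*$. By repeated use of lemma \ref{near} we find linearly independent vertices $v_0,\ldots,v_{d-1}$ of $P$ with
$$
0<g_k:=\ell_{v_k}(g)\leq c\,\theta^k.
$$
The affine map $(\ell_{v_0},\ldots,\ell_{v_{d-1}})$ takes $P^*$ to a polytope $K\subset\R_{\geq0}^d$ with centroid $(g_0,\ldots,g_{d-1})$. Its determinant is a non-zero integer, so $\vol(P^*)\leq\vol(K)$.

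The function $\sum_kz_k/g_k$ has mean value $d$ on $K$. By Jensen's inequality,
$$
\exp(-d)\,\vol(K)\leq\int_K\exp\Big(-\sum_k\frac{z_k}{g_k}\Big)\,dz\leq\prod_{k=0}^{d-1}g_k\leq c^d\,\theta^{d(d-1)/2}.
$$
As $12\exp(1)<33$, this is the upper bound in (\ref{bounds}).

\item[The lower bound.] We use iterated projective bundles, following Debarre (\cite{debarre}). Choose $a\geq2$ such that $\theta_\iota=a^{1/b}$, where $b=a+\iota-1$.

If $d<b$, take projective $d$-space. It has pseudo-index $d+1\geq\iota$ and degree $(d+1)^d$. This suffices, since $\theta_\iota^{\,d}=a^{d/b}\leq d+1$ by (\ref{bernoulli}).

Otherwise write $d=qb+r$ with $q\geq1$ and $0\leq r<b$. Put $b_i=b$ for $1\leq i<q$ and $b_q=b+r$. Label a basis of $N$ as $v_{i,j}$, where $1\leq i\leq q$ and $1\leq j\leq b_i$. Set $v_{0,0}=0$, and define $v_{i,0}$ recursively by
\begin{equation}\label{tower}
v_{i,0}+v_{i,1}+\ldots+v_{i,b_i}=a\,v_{i-1,0},\qquad1\leq i\leq q.
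\end{equation}
Let $P$ be the convex hull of the $d+q$ points $v_{i,j}$ with $i\geq1$ and $j\geq0$. Then $P^*$ is defined by the inequalities $\ell_{i,j}:=1-\pair{m}{v_{i,j}}\geq0$, and
\begin{equation}\label{row}
\ell_{i,0}+\ldots+\ell_{i,b_i}=(b_i+1-a)+a\,\ell_{i-1,0},
\end{equation}
where $\ell_{0,0}=1$. So $P^*$ is bounded, and the origin is an interior point of $P$.

On $P^*$ the right-hand side of (\ref{row}) is at least $\iota$. At a vertex of $P^*$ at least $d$ of the $\ell_{i,j}$ vanish. Hence for each $i$ exactly one $\ell_{i,j}$ is non-zero there, and it is at least $\iota$. So every facet of $P$ contains all but one of $v_{i,0},\ldots,v_{i,b_i}$, for each $i$. By (\ref{tower}) and induction on $i$, these $d$ points generate $N$. Thus $P$ is a smooth Fano polytope. Each $\delta(F,v)$ is a non-zero value of some $\ell_{i,j}$ at a vertex of $P^*$, so the pseudo-index is at least $\iota$.

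Define $L_0=1$ and $L_i=(b_i+1-a)+aL_{i-1}$, so that $L_i\geq a^i$. The functions $\ell_{i,j}$ with $j\geq1$ are affine lattice coordinates on $M_\R$. By (\ref{row}), $P^*$ contains the origin of these coordinates and the point at distance $L_i$ on each positive $\ell_{i,j}$-axis. Therefore
$$
\deg P\geq\prod_{i=1}^qL_i^{b_i}\geq a^{\sum_iib_i}.
$$
Finally,
$$
\sum_{i=1}^qib_i=\frac{bq^2}2+qr+\frac{bq}2\geq\frac{bq^2}2+qr+\frac{r^2}{2b}=\frac{d^2}{2b}.
$$
So $\deg P\geq\theta_\iota^{\,d^2/2}$.

\item[The asymptotic formula.] Let $\iota\to\infty$ and $\iota/d\to0$. By (\ref{bounds}) and lemma \ref{constants},
$$
\log D(d,\iota)=(1+o(1))\frac{d^2\log\iota}{2\iota}+O(d\log d).
$$
The error term is of lower order, because
$$
\frac{\iota\log d}{d\log\iota}=\frac\iota d\Big(1+\frac{\log(d/\iota)}{\log\iota}\Big)\longrightarrow0.
$$
This gives (\ref{asymptotic}).
\end{description}

All parts of theorem \ref{main} are now proved.

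\begin{thebibliography}{9}
\bibitem{ajp14} B. Assarf, M. Joswig and A. Paffenholz, \emph{Smooth Fano polytopes with many vertices}, Discrete Comput. Geom. 52 (2014), arXiv:1209.3186.
\bibitem{batyrev99} V. V. Batyrev, \emph{On the classification of toric Fano 4-folds}, J. Math. Sci. 94 (1999), 1021--1050.
\bibitem{casagrande06} C. Casagrande, \emph{The number of vertices of a Fano polytope}, Ann. Inst. Fourier 56 (2006), 121--130.
\bibitem{debarre} O. Debarre, \emph{Fano varieties}, in: Higher dimensional varieties and rational points (Budapest, 2001), Bolyai Soc. Math. Stud. 12, Springer, 2003, 93--132.
\bibitem{hn26} Z. He and B. Nill, \emph{Gorenstein toric Fano $d$-varieties have Picard ranks at most $2d$}, arXiv:2611.21074.
\bibitem{kn09} M. Kreuzer and B. Nill, \emph{Classification of toric Fano 5-folds}, Adv. Geom. 9 (2009), arXiv:math/0702890.
\bibitem{nill07} B. Nill, \emph{Volume and lattice points of reflexive simplices}, Discrete Comput. Geom. 37 (2007), 301--320.
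\bibitem{obro07} M. \O bro, \emph{An algorithm for the classification of smooth Fano polytopes}, arXiv:0704.0049.
\bibitem{obro08} M. \O bro, \emph{Classification of terminal simplicial reflexive $d$-polytopes with $3d-1$ vertices}, Manuscripta Math. 125 (2008), 69--79.
\end{thebibliography}

\end{document}
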